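\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Bnd}{\mathrm{Bnd}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1.}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{\bf Non-uniform Convergence in Polynomial Systems:\\ Nonexistence of Borel Criteria and a Transfinite Converse Lyapunov Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many results in adaptive control assert that all solutions of a system converge, without asserting that the limit is stable. Sufficient conditions for such convergence are known, of small-gain and of Lyapunov type. We show that no condition of this kind can be necessary and sufficient, even for polynomial ordinary differential equations. We give an explicit line $F_0+\theta F_1$ of polynomial vector fields on $\R^{10}$ for which all solutions are bounded and almost all converge to the origin, while the set of $\theta$ for which all of them converge is not a Borel set. More generally, the sets of parameters at which all solutions of a polynomial family converge, or all are bounded, are exactly the coanalytic sets. For integer coefficients both decision problems are $\Pi^1_1$-complete. We then prove that convergence is equivalent to the existence of well-ordered chains of $C^1$ Lyapunov functions, and that no countable ordinal bounds the length of the chains needed along the above line. For weak (Milnor) attraction, in contrast, one function always suffices.
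\end{abstract}

{\bf Keywords:} non-uniform convergence, unstable attracting sets, converse Lyapunov theorems, small-gain theorems, coanalytic sets

\section{Notation}

We write $\N=\{1,2,\dots\}$, $|x|$ for the Euclidean norm and $|x|_\infty$ for the maximum norm. The complex plane is identified with $\R^2$. The real and imaginary parts of the variables $z$ and $v$ are $z_1,z_2$ and $v_1,v_2$. A polynomial in complex variables means a polynomial in their real and imaginary parts, and an {\it integer polynomial} has integer coefficients. Solutions are considered in forward time, and $\varphi_t(x)$ is the solution starting at $x$.

A Polish space is a separable, completely metrizable space. A set $S\subset\R^d$ is {\it analytic} if it is the projection of a Borel subset of $\R^d\times Y$ with $Y$ Polish. It is {\it effectively analytic} if
\begin{equation}\label{eq:analytic}
S=\{\theta\in\R^d \mid \exists\,\alpha\in\R\ \ \forall\,\ell\in\N:\ (\theta,\alpha)\in U_\ell\},
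\end{equation}
where $U_1\supset U_2\supset\cdots$ and a single algorithm lists, for each $\ell$, open rational boxes whose union is $U_\ell$. Complements of these sets are {\it coanalytic} and {\it effectively coanalytic}, or $\Pi^1_1$. A coanalytic set is {\it complete} if every coanalytic subset of $\N^\N$ is its preimage under a continuous map.

A {\it tree} is a set of non-empty finite sequences of natural numbers that contains the non-empty initial segments of its elements. It is {\it well-founded} if no infinite sequence has all its initial segments in the tree. The set of trees carries the product topology.

\section{Introduction}

An asymptotically stable equilibrium can always be recognized by a Lyapunov function. This is the content of the converse theorems of Massera and Kurzweil, surveyed in \cite{Kellett}. Often, however, convergence is wanted and stability is not available. Universal adaptive stabilizers \cite{Martensson,Ilchmann}, for example, guarantee only that signals are bounded and that the error tends to zero. Two notions of convergence without stability are in use.

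\begin{defn}\label{def:attr}
An equilibrium is globally attractive if every solution is defined for all $t\ge0$ and converges to it.
\end{defn}

\begin{defn}[\cite{Milnor}]\label{def:milnor}
An equilibrium is weakly attracting if the initial conditions of the solutions converging to it form a set of positive measure.
\end{defn}

Global attractivity does not imply stability, as Vinograd's planar example shows \cite{Vinograd}.

Tyukin, Steur, Nijmeijer and van Leeuwen \cite{TSNL} proved small-gain theorems for convergence to unstable sets in interconnections of a contracting and a wandering subsystem. Gorban, Tyukin, Steur and Nijmeijer \cite{GTSN} pointed to the lack of an analogue of Lyapunov's method for such systems. They asked how attractivity and boundedness can be established without solving the equations, and gave sufficient conditions, which were developed further in \cite{GTN}. Rantzer's density functions \cite{Rantzer} give conditions for convergence of almost all solutions. This leaves open whether some criterion, perhaps with many auxiliary functions, gains and invariant sets, could do for attractivity what Lyapunov functions do for asymptotic stability.

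The known limits of stability theory do not settle this. Arnold \cite{Arnold} and Il'yashenko \cite{Ilyashenko} showed that stability cannot be decided by algebraic or analytic conditions on jets. Recently Korda \cite{Korda} proved that Lyapunov stability of polynomial vector fields is algorithmically undecidable. Shevchenko, Liu and Liu \cite{SLL} proved that global asymptotic stability of homogeneous polynomial fields is complete among recursively enumerable problems. These are the closest earlier results. The properties they concern define Borel sets of coefficients, and their undecidability is compatible with the converse Lyapunov theorems. The complexity bounds of Rojas and Sablik \cite{RS} for attractors of computable maps also lie in the arithmetical hierarchy. Non-Borel phenomena are known in dynamics for infinite-dimensional spaces of systems \cite{Foreman}, and coanalytic ranks have been used for equations with discontinuous right-hand sides \cite{GB}.

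We show that attractivity of a polynomial vector field, as a function of one real coefficient, is not a Borel property. This excludes algorithms, and it also excludes every criterion that asks for the existence of continuous functions satisfying pointwise inequalities, however hard they may be to find. We determine exactly which sets of parameters can occur. We also give a necessary and sufficient Lyapunov-type condition that escapes the obstruction by using transfinitely many functions.

Several ingredients are classical. Testing integrality by sines goes back to Richardson \cite{Richardson}. The transfinite process in Section \ref{sec:chains} adapts Zalcwasser's analysis of pointwise convergent sequences of continuous functions \cite{Zalcwasser}, and for arbitrary such sequences convergence is known to be a complete coanalytic property \cite[Section 33]{Kechris}. The main task here is to produce this behavior with finitely many polynomial equations while keeping control of {\it every} initial condition.

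Section 3 defines what is meant by a criterion, and Section 4 states the results. Section 5 compares them with stability and with weak attraction. Examples and conclusions follow in Sections 6 and 7. The proofs are collected in the Appendix.

\section{Problem Formulation}\label{sec:problem}

A {\it polynomial family} is a system
\begin{equation}\label{eq:family}
\dot x=F(x,\theta),\qquad x\in\R^n,\quad \theta\in\R^d,\quad F(0,\theta)=0,
\end{equation}
with $F$ polynomial in $(x,\theta)$. Its convergence and boundedness regions are
\begin{align*}
\Conv(F)&=\{\theta\mid \text{the origin of (\ref{eq:family}) is globally attractive}\},\\
\Bnd(F)&=\{\theta\mid \text{every solution of (\ref{eq:family}) is defined and bounded on }[0,\infty)\}.
\end{align*}

Convergence theorems usually have the form ``if there exist auxiliary objects with the following properties, then all solutions converge''. We formalize this as follows.

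\begin{defn}\label{def:criterion}
A Borel criterion consists of a Polish space $Y$ of certificates and a Borel set $B\subset\R^d\times Y$. It accepts $\theta$ if $(\theta,y)\in B$ for some $y\in Y$. It is sufficient for convergence if it accepts only points of $\Conv(F)$, and necessary if it accepts all of them. The same terms apply to boundedness.
\end{defn}

No computability is required. The space $Y$ may be any countable product of copies of $\R$ and of spaces $C^r(\R^k)$. A certificate may therefore contain countably many Lyapunov functions, gains, comparison functions, numerical sequences, and closed sets given as zero sets. The following observation shows that the usual hypotheses on these objects are Borel.

\begin{itemize}
\item[($*$)] If $\mathcal H\subset\R^d\times Y\times\R^k$ is a $G_\delta$ set, then so is $\{(\theta,y)\mid\forall\,x:\ (\theta,y,x)\in\mathcal H\}$.
\end{itemize}
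Indeed, the projection of an $F_\sigma$ set along the $\sigma$-compact space $\R^k$ is $F_\sigma$. Every finite Boolean combination of equalities and inequalities between continuous functions defines a $G_\delta$ set. Hence countably many such conditions, each imposed at all points or along all finite pieces of trajectories, give a Borel criterion.

We ask three questions. Is some Borel criterion necessary and sufficient for convergence, or for boundedness? Which sets occur as $\Conv(F)$ and $\Bnd(F)$? What must be added to Lyapunov's method to make it necessary as well as sufficient?

We shall use the following published results.
\begin{itemize}
\item[R1)] A set that is both analytic and coanalytic is Borel. Countable unions of analytic sets are analytic. Every analytic subset of $\R^d$ has the form (\ref{eq:analytic}) with some open sets $U_\ell$ \cite[Section 14]{Kechris}.
\item[R2)] The well-founded trees form a complete coanalytic set, and such a set is not Borel \cite[Sections 27, 32]{Kechris}.
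\item[R3)] The effectively analytic sets include the arithmetical sets and are closed under projection along $\R^n$. Some effectively analytic subset of $\N$ has a complement in $\N$ to which every $\Pi^1_1$ subset of $\N$ reduces by a computable map \cite{Moschovakis}. A problem in $\Pi^1_1$ with this last property is called $\Pi^1_1$-complete.
\item[R4)] For every recursively enumerable $\mathcal D\subset\Z^k$ there is an integer polynomial $P$ such that $a\in\mathcal D$ if and only if $P(a,b)=0$ for some integer vector $b$ \cite{Matiyasevich}.
\item[R5)] For an integer polynomial system, the set of pairs (initial condition, time) at which the solution is defined is effectively open, and the solution is a computable function on it \cite{GZB}.
\end{itemize}

\section{Main Results}

\subsection{A convergence region that is not Borel}\label{sec:nonborel}

We first describe the mechanism. It has three parts. A contracting spiral makes a scalar $s$ sweep back and forth between $0$ and ever larger values. A wandering subsystem evaluates oscillating functions of $s$. A phase variable with saddle-node points can keep turning only if two tests on these functions are both passed at arbitrarily late times.

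The wandering subsystem comes from equations
\begin{equation}\label{eq:wander}
\frac{dw_j}{ds}=i\,G_j(s,w,\beta,\theta)\,w_j,\qquad j=1,\dots,m,
\end{equation}
where $m\ge1$, $w\in\C^m$, $\beta\in\R^b$, and the $G_j$ are real-valued integer polynomials. The moduli $|w_j|$ are constant, so solutions exist for all $s\in\R$. Let $W(s;\beta,\theta)$ be the solution equal to $\one=(1,\dots,1)$ at $s=0$. For a real-valued integer polynomial $Q$ put
\[
Q^*(s;\beta,\theta)=Q\bigl(s,W(s;\beta,\theta),\beta,\theta\bigr).
\]

For $z\in\C\setminus\{0\}$ define
\begin{equation}\label{eq:tests}
\rho=|z|^2,\qquad s=\frac{z_1^2}{\rho^2},\qquad
\sigma_1=\rho-s-|w-\one|^2,\qquad \sigma_2=s^2Q(s,w,\beta,\theta)-\frac1\rho,
\end{equation}
and consider the auxiliary system
\begin{equation}\label{eq:slow}
\frac{dz}{d\tau}=-(1+i)z,\qquad
\frac{dw_j}{d\tau}=\frac{2iz_1(z_1+z_2)}{\rho^2}\,G_j\,w_j,\qquad \frac{d\beta}{d\tau}=0 .
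\end{equation}
The right-hand sides of (\ref{eq:slow}), the functions $\sigma_1,\sigma_2$, and their derivatives along (\ref{eq:slow}) are integer polynomials in $(z,w,\beta,\theta)$ divided by powers of $\rho$. Fix $a\in\N$ such that all of them become polynomials after multiplication by $\rho^{a-1}$. Put $K=2a+2$ and $\varepsilon_k=\rho^a\sigma_k$ for $k=1,2$. Then
\begin{equation}\label{eq:core}
\begin{aligned}
\dot z&=-\rho^K(1+i)z, &\qquad \dot w_j&=2i\rho^{K-2}z_1(z_1+z_2)\,G_j\,w_j,\qquad \dot\beta=0,\\
\dot v&=i\,\omega\,v, &\qquad \omega&=v_1^2v_2^2+\varepsilon_1v_1^2+\varepsilon_2v_2^2
\end{aligned}
\end{equation}
is an integer polynomial system $\dot\xi=g(\xi,\theta)$ for $\xi=(z,w,\beta,v)\in\R^{2m+b+4}$. Its output is $H(\xi)=v_1^2v_2^2$.

The test $\sigma_1>0$ deals with unwanted initial conditions. A polynomial equation cannot in general express that $w$ lies on the curve $W$. But a solution that passes this test at arbitrarily late times must lie on that curve exactly. The test $\sigma_2>0$ then reads the sign of $Q^*$.

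\begin{lem}\label{lem:core}
For every $\theta$, all solutions of (\ref{eq:core}) are bounded, and $H(\xi(t))\to0$ for almost every initial condition. Moreover:

(a) if $\limsup_{s\to+\infty}Q^*(s;\beta,\theta)>0$ for some $\beta$, then $H\not\to0$ along some solution;

(b) if, for every $\beta$, $Q^*(s;\beta,\theta)\le0$ for all sufficiently large $s$, then $H\to0$ along every solution;

(c) the solution of the additional equation $\dot\zeta=|v|^2\omega$ is bounded if and only if $H\to0$.
\end{lem}

One more variable turns convergence of the output into convergence of the whole state.

\begin{lem}\label{lem:collapse}
Let $\dot\xi=g(\xi,\theta)$ be a polynomial system on $\R^n$ with bounded solutions, let $H\ge0$ be a polynomial, and let $D$ be an even integer larger than the degrees of $g$ and $H$ in $\xi$. For $X=(x_0,x)\in\R\times\R^n$ consider the polynomial system
\begin{equation}\label{eq:collapse}
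\dot x_0=\mu x_0,\qquad \dot x=\mu x+x_0^{D+3}g(x/x_0,\theta),\qquad \mu=x_0^DH(x/x_0)-|X|^{D+2}.
\end{equation}
All its solutions are bounded, and those with $x_0(0)=0$ converge to the origin. A solution with $x_0(0)\ne0$ converges to the origin if and only if $H\to0$ along the solution of $\dot\xi=g(\xi,\theta)$ starting at $x(0)/x_0(0)$.
\end{lem}

Two oscillators and one constant $\beta$ are enough for the first theorem.

\begin{thm}[Non-Borel convergence region]\label{thm:line}
There are integer polynomial vector fields $F_0,F_1$ on $\R^{10}$, of degree at most $101$ and vanishing at the origin, such that the family $F=F_0+\theta F_1$, $\theta\in\R$, has the following properties.

1) For every $\theta$, all solutions are bounded and almost all converge to the origin.

2) If $\theta\notin\Conv(F)$, every neighborhood of the origin contains an initial condition whose solution does not converge to it.

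3) The set $\Conv(F)$ is complete coanalytic. In particular, it is not Borel.

\noindent There is a second such line $\tilde F=\tilde F_0+\theta\tilde F_1$ of integer polynomial fields on $\R^{10}$, with $\Bnd(\tilde F)=\Conv(F)$.
\end{thm}

By 2), the theorem applies equally to local attractivity. The fields are written out in Section \ref{sec:examples}.

\begin{cor}\label{cor:nocriterion}
Every Borel criterion that is sufficient for convergence in the family $F$ fails to accept uncountably many points of $\Conv(F)$. The same holds for boundedness in the family $\tilde F$.
\end{cor}

\subsection{Characterization of the convergence regions}

The next theorem shows that being coanalytic is the only restriction on a convergence region.

\begin{thm}\label{thm:char}
For a set $C\subset\R^d$ the following are equivalent:

1) $C$ is coanalytic;

2) $C=\Conv(F)$ for some polynomial family $F$;

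3) $C=\Bnd(F)$ for some polynomial family $F$.

\noindent The dimension and degree of $F$ can be chosen to depend on $d$ only. Likewise, $C$ is effectively coanalytic if and only if 2) holds with an integer polynomial family, and if and only if 3) does.
\end{thm}

\begin{cor}\label{cor:pi11}
There are $n_*$ and $d_*$ such that, for integer polynomial vector fields on $\R^{n_*}$ of degree at most $d_*$ vanishing at the origin, global attractivity of the origin is $\Pi^1_1$-complete. The same holds for boundedness of all solutions.
\end{cor}

Thus neither problem could be decided even with an oracle for all true statements of first-order arithmetic.

\subsection{Transfinite Lyapunov conditions}\label{sec:chains}

Corollary \ref{cor:nocriterion} says that a converse theorem for attractivity must contain something that is not Borel. It turns out to be enough to index the Lyapunov functions by a well-ordered set. Let
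\begin{equation}\label{eq:ode}
\dot x=f(x),\qquad f\in C^1(\R^n,\R^n),\qquad f(0)=0,
\end{equation}
be forward complete, and put $h_\varepsilon(x)=\max\{|x|-\varepsilon,0\}^2$.

\begin{defn}\label{def:chain}
Let $\varepsilon>0$ and let $\eta$ be a countable ordinal. An $\varepsilon$-chain of length $\eta$ consists of

i) an increasing family of open forward invariant sets $O_\lambda$, $\lambda\le\eta$, with $O_0=\emptyset$, $O_\eta=\R^n$, and $O_\lambda=\bigcup_{\lambda'<\lambda}O_{\lambda'}$ for every limit ordinal $\lambda$;

ii) $C^1$ functions $V_\lambda:O_{\lambda+1}\to[0,\infty)$, $\lambda<\eta$, such that
\begin{equation}\label{eq:chain}
\nabla V_\lambda(x)\cdot f(x)\le-h_\varepsilon(x)\qquad\text{for all } x\in O_{\lambda+1}\setminus O_\lambda .
\end{equation}
\end{defn}

\begin{thm}[Converse theorem without stability]\label{thm:converse}
The origin of (\ref{eq:ode}) is globally attractive if and only if an $\varepsilon$-chain exists for every $\varepsilon>0$.
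\end{thm}

One might hope that chains of finite length, or of length at most $\omega$, would suffice for polynomial systems. They do not.

\begin{cor}\label{cor:depth}
Let $F$ be the family of Theorem \ref{thm:line}. For every countable ordinal $\eta$ there are $\theta\in\Conv(F)$ and $\varepsilon>0$ such that $F(\cdot,\theta)$ has no $\varepsilon$-chain of length at most $\eta$.
\end{cor}

\section{Discussion}

\subsection{Relation to stability and small-gain theorems}

The origin of (\ref{eq:family}) is globally asymptotically stable if and only if for each $j\in\N$ there is $T\in\N$ with the following property: all solutions starting in $\{|x|\le j\}$ exist on $[0,2T]$ and lie in $\{|x|<1/j\}$ for $t\in[T,2T]$. For fixed $j$ and $T$ this is an open condition on $\theta$. So the region of global asymptotic stability is a $G_\delta$ set. Compactness makes this description possible, because stability makes convergence uniform on balls. Theorem \ref{thm:char} shows that without stability one passes from the second level of the Borel hierarchy to arbitrary coanalytic sets.

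Conventional small-gain theorems \cite{JTP}, the non-uniform theorem of \cite{TSNL}, and the conditions of \cite{GTSN} all rest on certificates of the kind described in Section \ref{sec:problem}. Corollary \ref{cor:nocriterion} shows that no refinement of these certificates will recognize every globally attractive polynomial system. It does not rule out exact conditions for special classes. In \cite{TSNL}, for instance, the wandering subsystem has a monotone output whose decrease dominates a function of the distance to the target. Where this output is bounded below, it plays the part of a single function $V_0$ in (\ref{eq:chain}).

The obstruction concerns statements about all initial conditions and all parameters. Coanalytic sets are Lebesgue measurable, so every convergence region agrees with a Borel set outside a null set of parameters.

\subsection{Weak attraction}

The work \cite{TSNL} adopts Definition \ref{def:milnor} rather than Definition \ref{def:attr}. Our results give a mathematical reason for that choice. The pairs $(\theta,x)$ with a convergent solution form a Borel set, and the measure of its sections is a Borel function of $\theta$. Hence weak attraction and convergence of almost all solutions are both Borel properties. In fact, one invariant set and one function are enough. The following statement is elementary and is included for comparison.

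\begin{prop}\label{prop:milnor}
The origin of (\ref{eq:ode}) is weakly attracting if and only if there are a compact forward invariant set $\Omega\ni0$ of positive measure and a continuous $V:\Omega\to[0,\infty)$ such that $V(\varphi_t(x))<V(x)$ for all $x\in\Omega\setminus\{0\}$ and $t>0$.
\end{prop}

In Theorem \ref{thm:line} the origin attracts almost every point for every $\theta$. The whole difficulty lies in deciding whether the remaining null set is empty.

\section{Examples}\label{sec:examples}

{\it Example 1.} The family of Theorem \ref{thm:line} is obtained with $m=2$, $b=1$, and
\begin{equation}\label{eq:Q}
G_1=1,\qquad G_2=\theta,\qquad Q=1-s^8|w_1-1|^2-s^2\bigl|s^3(w_2-1)-i\beta\bigr|^2 .
\end{equation}
Here $\rho^{20}\sigma_2$ and $\rho^{22}d\sigma_2/d\tau$ are polynomials, and one may take $a=23$. System (\ref{eq:core}) becomes the following system on $\R^9$:
\begin{align*}
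\dot z&=-\rho^{48}(1+i)z,\qquad \dot\beta=0,\qquad \dot v=i\,(v_1^2v_2^2+\varepsilon_1v_1^2+\varepsilon_2v_2^2)\,v,\\
\dot w_1&=2i\rho^{46}z_1(z_1+z_2)w_1,\qquad \dot w_2=2i\theta\rho^{46}z_1(z_1+z_2)w_2,\\
\varepsilon_1&=\rho^{24}-\rho^{21}z_1^2-\rho^{23}\bigl(|w_1-1|^2+|w_2-1|^2\bigr),\\
\varepsilon_2&=\rho^{19}z_1^4-\rho^{22}-\rho^3z_1^{20}|w_1-1|^2-\rho^3z_1^8\bigl|z_1^6(w_2-1)-i\beta\rho^6\bigr|^2 .
\end{align*}
It has degree $97$ and is affine in $\theta$. The family $F$ is (\ref{eq:collapse}) with $D=98$, and $\tilde F$ is obtained by appending $\dot\zeta=|v|^2\omega$ instead.

No rational $\theta=p/q$ belongs to $\Conv(F)$, since $Q^*=1$ for $\beta=0$ and $s\in2\pi q\N$. On the other hand, by (\ref{eq:approx}) below, a non-convergent solution requires $\theta-p/q=O(q^{-4})$ for infinitely many $q$. So $\sqrt2$, and almost every real number, belongs to $\Conv(F)$.

\medskip
{\it Example 2.} The transcendental numbers form an arithmetical set. By Theorem \ref{thm:char} there is a one-parameter integer polynomial family in which all solutions converge to the origin exactly when $\theta$ is transcendental. With real coefficients, the same can be done for any Borel set.

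\medskip
{\it Example 3.} If the origin is globally asymptotically stable, the proof of Theorem \ref{thm:converse} gives chains of length one. If there is a homoclinic orbit, as in \cite{Vinograd}, length one is impossible for small $\varepsilon$. Indeed, $V_0$ would tend to $V_0(0)$ at both ends of the orbit, while by (\ref{eq:chain}) it drops by a positive amount along it.

\section{Conclusion}

For polynomial differential equations, convergence of all solutions and boundedness of all solutions are complete coanalytic properties. No Borel criterion is necessary and sufficient for either. Lyapunov's method does extend to a complete test for convergence, but it needs well-ordered chains of functions, and arbitrarily long countable chains are required in a single family on $\R^{10}$. We have not tried to minimize the dimension or the degree. We do not know whether the phenomenon occurs in dimension three, or for quadratic vector fields.

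\section{Appendix}

\pf{Lemma \ref{lem:core}} Along (\ref{eq:core}) the quantities $|w_j|$, $|v|$, $\beta$ are constant and $\dot\rho=-2\rho^{K+1}$. So solutions are bounded and $\rho\to0$. Each $\varepsilon_k$ is $\rho$ times a polynomial. Hence $\varepsilon_k(t)\to0$, and $\varepsilon_k\equiv0$ if $z(0)=0$.

{\it Step 1: the phase of $v$.} If $v(0)=0$, then $H\equiv0$ and $\zeta$ is constant. Otherwise write $v=re^{i\psi}$ with $r>0$ constant and $\psi$ continuous. Then $H=r^4\sin^2\psi\cos^2\psi$ and
\begin{equation}\label{eq:psi}
\dot\psi=\omega=r^4\sin^2\psi\cos^2\psi+r^2\bigl(\varepsilon_1\cos^2\psi+\varepsilon_2\sin^2\psi\bigr).
\end{equation}
Fix $\delta\in(0,\pi/4)$. For large $t$, $\dot\psi$ exceeds a positive constant whenever $\psi$ is at distance at least $\delta$ from $\frac\pi2\Z$. Therefore either $\psi\to+\infty$, or $\psi$ eventually stays within $\delta$ of one point of $\frac\pi2\Z$. Since $\delta$ is arbitrary, there are two cases. Either $\psi$ converges to a point of $\frac\pi2\Z$ and $H\to0$, or $\psi\to+\infty$ and $H\not\to0$. As $\dot\zeta=r^2\dot\psi$, this proves (c).

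Suppose that $\varepsilon_1\le0$ for all large $t$. Then the right-hand side of (\ref{eq:psi}) is non-positive on $\pi\Z$, and $\psi$ is bounded above by the comparison principle. The same argument applies to $\varepsilon_2$ and $\frac\pi2+\pi\Z$. Thus
\begin{equation}\label{eq:both}
H\not\to0\ \Longrightarrow\ \text{each of }\varepsilon_1,\varepsilon_2\text{ is positive at arbitrarily late times.}
\end{equation}

{\it Step 2: the slow time.} Let $z(0)\ne0$ and $\tau=\int_0^t\rho^K\,dt'$. Then $(z,w,\beta)$ satisfies (\ref{eq:slow}) and $\rho=\rho(0)e^{-2\tau}$, so $\tau\to\infty$ as $t\to\infty$. We have $1/z=e^{(1+i)\tau}/z(0)$ and $s=(\re(1/z))^2$. Hence $s$ vanishes at some $\tau_*\ge0$, and $ds/d\tau=2z_1(z_1+z_2)/\rho^2$. Let $\Phi$ be the solution of (\ref{eq:wander}) with $\Phi(0)=w(\tau_*)$. The functions $w(\tau)$ and $\Phi(s(\tau))$ solve the same equation in $\tau$ and agree at $\tau_*$. So $w=\Phi(s)$ at all times.

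{\it Step 3: non-convergent solutions.} Suppose that $H\not\to0$. By (\ref{eq:both}), $z(0)\neq0$ and $\sigma_1>0$ along a sequence of times tending to infinity. At these times $s<\rho$ and $|\Phi(s)-\one|^2<\rho$. Since $\rho\to0$, we get $\Phi(0)=\one$, that is, $\Phi=W$. In particular $|w_1|=1$, which confines the initial condition to a null set.

Also $\sigma_2>0$ along a sequence of times tending to infinity. At these times $s^2Q^*(s;\beta,\theta)>1/\rho\to\infty$. Since $Q^*$ is continuous in $s$, this forces $s\to+\infty$ with $Q^*>0$. This proves (b).

{\it Step 4: proof of (a).} Take the given $\beta$ and $z(0)=-i$, $w(0)=\one$, $v(0)=1$. Then
\[
\rho=e^{-2\tau},\qquad s=e^{2\tau}\sin^2\tau,\qquad w=W(s;\beta,\theta).
\]
We claim that for each $k=1,2$ there are arbitrarily large $\tau_0$ with $\sigma_k(\tau_0)\ge\rho(\tau_0)$. For $k=1$ take $\tau_0\in\pi\N$. For $k=2$, there are $c>0$ and arbitrarily large $s_0$ with $Q^*(s_0;\beta,\theta)\ge c$. Let $j$ be the least integer with $e^{(2j+1)\pi}\ge s_0$. On $[j\pi,j\pi+\pi/2]$ the function $s$ runs from $0$ to $e^{(2j+1)\pi}$, so it equals $s_0$ at some $\tau_0$ in this interval. There $1/\rho\le e^{2\pi}s_0$, and $\sigma_2\ge cs_0^2-e^{2\pi}s_0\ge1\ge\rho$ when $s_0$ is large. This proves the claim.

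Put $\rho_0=\rho(\tau_0)$. By the choice of $a$ and boundedness of the solution, $|d\sigma_k/d\tau|\le M\rho_0^{-a}$ on $[\tau_0,\tau_0+1]$, with $M\ge1$ independent of $\tau_0$. Hence $\sigma_k\ge\rho_0/2$ on $[\tau_0,\tau_0+\rho_0^{a+1}/(2M)]$. On the corresponding interval $J$ of the time $t$ we have $\varepsilon_k>0$ and
\[
\int_J\varepsilon_k\,dt=\int\rho^{a-K}\sigma_k\,d\tau\ge\rho_0^{-a-2}\cdot\frac{\rho_0}{2}\cdot\frac{\rho_0^{a+1}}{2M}=\frac1{4M}.
\]

Suppose that $\psi$ converges to a point of $\pi\Z$. For large $t$ we have $\cos^2\psi\ge1/2$ and $|\varepsilon_2|\le1/2$, so (\ref{eq:psi}) with $r=1$ gives $\dot\psi\ge\varepsilon_1\cos^2\psi$. Then $\psi$ increases by at least $1/(8M)$ on arbitrarily late intervals, a contradiction. Convergence to a point of $\frac\pi2+\pi\Z$ is excluded in the same way by $\varepsilon_2$. By Step 1, $H\not\to0$. \eop

\pf{Lemma \ref{lem:collapse}} The hyperplane $x_0=0$ is invariant, and on it $\dot x=-|x|^{D+2}x$ by the choice of $D$. So solutions in it converge to the origin.

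For $x_0\ne0$ put $\xi=x/x_0$, $R=x_0^2$ and $N(\xi)=(1+|\xi|^2)^{D/2+1}$. In the time $\tau$ defined by $d\tau=x_0^{D+2}dt$, system (\ref{eq:collapse}) reads
\begin{equation}\label{eq:R}
\frac{d\xi}{d\tau}=g(\xi,\theta),\qquad \frac{dR}{d\tau}=-2N(\xi)R+2H(\xi).
\end{equation}
The function $\xi$ is bounded on $[0,\infty)$, and $N\ge1$, $H\ge0$. So $R$ is positive and bounded for all $\tau\ge0$. Therefore $t=\int_0^\tau R^{-(D+2)/2}d\tau'$ maps $[0,\infty)$ onto itself. The solution $X=x_0\cdot(1,\xi)$ is thus defined and bounded for all $t\geq0$, and $X\to0$ if and only if $R\to0$.

If $H\to0$, then $R\to0$ by (\ref{eq:R}). Conversely, if $R\to0$, integrating (\ref{eq:R}) gives $\int_\tau^{\tau+1}H\,d\tau'\to0$. The function $H(\xi(\tau))$ is non-negative and has a bounded derivative, so $H\to0$. \eop

\pf{Theorem \ref{thm:line}} Take $F$ and $\tilde F$ from Example 1. Property 1) and the equality $\Bnd(\tilde F)=\Conv(F)$ follow from Lemmas \ref{lem:core} and \ref{lem:collapse}. Property 2) holds because, by Lemma \ref{lem:collapse}, convergence is unaffected when $X(0)$ is multiplied by a positive constant.

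The set $\Conv(F)$ is coanalytic, as shown at the start of the proof of Theorem \ref{thm:char}. By R2 it remains to construct a continuous map $T\mapsto\theta(T)$ such that $\theta(T)\in\Conv(F)$ if and only if the tree $T$ is well-founded. For the data (\ref{eq:Q}),
\[
Q^*(s;\beta,\theta)=1-s^8|e^{is}-1|^2-s^2\bigl|s^3(e^{i\theta s}-1)-i\beta\bigr|^2 .
\]

{\it Step 1: the number $\theta(T)$.} List all non-empty finite sequences as $t_1,t_2,\dots$, so that each comes after its proper initial segments. Put
\[
A_k=\{j\mid t_j\text{ is an initial segment of }t_k\}\ \text{ if } t_k\in T,\qquad A_k=\{k\}\ \text{ otherwise.}
\]
In both cases $\max A_k=k$. Define
\[
q_k=2^{6^k},\qquad d_k=q_k^{-1/2}+q_k^{-2},\qquad c_k=1+\sum_{j\in A_k}d_j,\qquad \theta=\theta(T)=\sum_{k\ge1}c_kq_k^{-4}.
\]
Then $q_{k+1}=q_k^6$, $1<c_k<2$, and
\begin{equation}\label{eq:tail}
\sum_{j>k}d_j\le2q_k^{-3}\le d_k/2 .
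\end{equation}
The number $c_k$ depends only on whether $t_k\in T$, so $\theta(T)$ is continuous in $T$.

Each $c_k$ is an odd multiple of $q_k^{-2}$, so $c_kq_k^{-4}$ is an odd multiple of $1/q_{k+1}$. Hence for $k\ge2$ the partial sum $\theta_k=\sum_{j<k}c_jq_j^{-4}$ has denominator exactly $q_k$. Furthermore
\begin{equation}\label{eq:residual}
q_k^4(\theta-\theta_k)=c_k+O(q_k^{-20}),\qquad 1\le q_k^4(\theta-\theta_k)\le3 .
\end{equation}

{\it Step 2: an infinite branch prevents convergence.} Suppose that $T$ has an infinite branch, and let $A$ be the set of indices of its initial segments. Put $\alpha=1+\sum_{j\in A}d_j$ and $\beta=(2\pi)^4\alpha$. For $k\in A$ we have $A_k=A\cap[1,k]$, so $|\alpha-c_k|\le2q_k^{-3}$ by (\ref{eq:tail}). At $s=2\pi q_k$ we have $e^{is}=1$, and (\ref{eq:residual}) gives
\[
e^{i\theta s}=e^{2\pi iq_k(\theta-\theta_k)}=1+2\pi i\,c_kq_k^{-3}+O(q_k^{-6}).
\]
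Thus $s^3(e^{i\theta s}-1)-i\beta=O(q_k^{-3})$, and $Q^*\to1$ along these points. By Lemmas \ref{lem:core}(a) and \ref{lem:collapse}, $\theta\notin\Conv(F)$.

{\it Step 3: non-convergence yields an infinite branch.} Let $\theta\notin\Conv(F)$. By Lemmas \ref{lem:core}(b) and \ref{lem:collapse} there is $\beta$ such that $Q^*>0$ for arbitrarily large $s$. For such $s$,
\[
s=2\pi q+O(q^{-4})\ \text{ with }q\in\N,\qquad e^{i\theta s}-1=i\beta s^{-3}+O(s^{-4}).
\]
It follows that $e^{2\pi iq\theta}-1=i\beta(2\pi q)^{-3}+O(q^{-4})$. Let $p$ be the integer nearest to $q\theta$, and let $\alpha=\beta/(2\pi)^4$. Then, for infinitely many $q$,
\begin{equation}\label{eq:approx}
q^4\Bigl(\theta-\frac pq\Bigr)=\alpha+O(1/q).
\end{equation}
So far no property of $\theta$ has been used.

Given such a large $q$, choose $k$ with $q_k^{2/5}\le q<q_{k+1}^{2/5}=q_k^{12/5}$. If $p/q\ne\theta_k$, then by (\ref{eq:residual}) and (\ref{eq:approx})
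\[
\frac1{qq_k}\le\Bigl|\frac pq-\theta_k\Bigr|\le\frac{|\alpha|+1}{q^4}+\frac3{q_k^4}.
\]
This implies $1\le(|\alpha|+1)q_k^{-1/5}+3q_k^{-3/5}$, which is false for large $k$. Hence $p/q=\theta_k$ and $q=jq_k$ with $j\in\N$. Now (\ref{eq:approx}) reads $j^4q_k^4(\theta-\theta_k)=\alpha+O(1/q_k)$, so $j$ is bounded by (\ref{eq:residual}). Passing to a subsequence on which $j$ is constant, we find $\alpha'$, $M$ and an infinite set $I\subset\N$ such that
\[
|c_k-\alpha'|\le M/q_k\qquad\text{for all }k\in I .
\]

Let $k<k'$ be large elements of $I$, and suppose that $k\notin A_{k'}$. The least element $j$ of the symmetric difference of $A_k$ and $A_{k'}$ is then at most $k$. By (\ref{eq:tail}),
\[
|c_k-c_{k'}|\ge d_j/2\ge q_k^{-1/2}/2>2M/q_k,
\]
a contradiction. So $k\in A_{k'}$, which means that $t_{k'}\in T$ and $t_k$ is a proper initial segment of $t_{k'}$. The sequences $t_k$ with large $k\in I$ therefore determine an infinite branch of $T$. \eop

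\pf{Corollary \ref{cor:nocriterion}} The accepted set is an analytic subset of $\Conv(F)$. If it missed only countably many points, $\Conv(F)$ would be analytic and hence Borel, by R1. This contradicts Theorem \ref{thm:line}. The argument for $\Bnd(\tilde F)$ is the same. \eop

\pf{Theorem \ref{thm:char}} {\it Step 1: the regions are coanalytic.} For integers $j\ge1$ and $T'\ge T\geq 0$, consider the pairs $(\theta,x)$ whose solution exists on $[0,T']$ and has norm less than $1/j$ on $[T,T']$. They form an open set. Convergence of the solution is obtained from this condition by the quantifiers $\forall j\,\exists T\,\forall T'$. So the non-convergent pairs form a Borel set, and the complement of $\Conv(F)$ is its projection. For integer $F$ this Borel set is arithmetical by R5, and its projection is effectively analytic by R3. For $\Bnd(F)$ use the condition ``$\exists j\,\forall T$: the solution exists and has norm less than $j$ on $[0,T]$''.

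{\it Step 2: a test polynomial for an effectively analytic set.} Let $S$ be as in (\ref{eq:analytic}), and write $y=(\theta,\alpha)\in\R^{d+1}$. Let $\mathcal D$ be the set of $(\ell,q,p)\in\N\times\N\times\Z^{d+1}$ such that
\[
\{y'\in\R^{d+1}\mid |qy'-p|_\infty\le2\}\subset U_\ell .
\]
This cube is compact, so $\mathcal D$ is recursively enumerable. By R4 there is an integer polynomial $P(n_1,\dots,n_{M-1})$ whose integer zeros project onto $\mathcal D$ under
\[
\ell=n_1,\qquad q=n_2,\qquad p=(n_3,\dots,n_{d+3}).
\]

Take $\beta=(\alpha,\gamma,\kappa,\beta_0,\dots,\beta_M)$. For $j=0,\dots,M$ define
\[
u_j=e^{i\beta_js},\qquad \nu_j=s\re u_j,\qquad \tilde u_j=e^{i\kappa\nu_j}.
\]
The functions $u_j$ and $\tilde u_j$ equal $1$ at $s=0$. They solve a system (\ref{eq:wander}) whose polynomials $G$ are $\beta_j$ and $\kappa(\re u_j-s\beta_j\im u_j)$, respectively. Let $L=\deg P+2$ and $Q=1-E$, where
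\begin{align*}
E={}&(\kappa-3)^2+s^{2L}\Bigl[(\nu_0-1)^2+\sum_{j=0}^M(\im\tilde u_j)^2\Bigr]+4P(\nu_1,\dots,\nu_{M-1})^2\\
&+\bigl|\nu_2\,y-(\nu_3,\dots,\nu_{d+3})\bigr|^2+4\bigl(s(\nu_1\gamma-\nu_M)-1\bigr)^2 .
\end{align*}

{\it Step 3: if $E<1$ for some $\beta$ and arbitrarily large $s$, then $\theta\in S$.} Along these values of $s$ we have $\nu_0\to1$ and $\sin(\kappa\nu_0)\to0$. Since $2<\kappa<4$, this gives $\kappa=\pi$. Therefore each $\nu_j$ is within $s^{-L}$ of an integer $n_j$. As $|\nu_j|\le s$, the choice of $L$ gives $P(n)-P(\nu)\to0$. Since $|P(\nu)|<1/2$ and $P(n)$ is an integer, $P(n)=0$ for large $s$. Thus $(\ell,q,p)\in\mathcal D$. The fourth term of $E$ gives $|qy-p|_\infty\le2$ for large $s$, so $y\in U_\ell$.

The last term of $E$ gives, for large $s$,
\[
0<\ell\gamma-n_M<2/s .
\]
If $\ell$ were bounded, $\ell\gamma-n_M$ would take only finitely many values in $(0,1)$, and could not tend to $0$. So $y\in U_\ell$ for arbitrarily large $\ell$. The sets $U_\ell$ decrease, and hence $\theta\in S$.

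{\it Step 4: if $\theta\in S$, then $E<1/2$ for some $\beta$ and arbitrarily large $s$.} Choose $\alpha$ with $y\in\bigcap_\ell U_\ell$ and put $\kappa=\pi$. We find $\gamma$ and the $\beta_j$ by nested intervals. Suppose that at stage $k$ we have non-degenerate compact intervals $I$ for $\gamma$ and $I_j$ for $\beta_j$.

Choose $\ell\in\N$ and $n_M\in\Z$ with $n_M/\ell$ in the interior of $I$. By Dirichlet's theorem there are arbitrarily large $q$ with $|qy-p|\le1/4$ for some $p\in\Z^{d+1}$. For large such $q$ we have $(\ell,q,p)\in\mathcal D$, because $U_\ell$ is open. Complete $(\ell,q,p)$ to an integer zero $(n_1,\dots,n_{M-1})$ of $P$, and put $n_0=1$.

Next choose $s_k\ge k$ larger than all $|n_j|$, such that each $I_j$ is longer than $2\pi/s_k$ and $\gamma^*=(n_M+1/s_k)/\ell$ is in the interior of $I$. There are $\beta_j^*$ in the interior of $I_j$ with $s_k\cos(\beta_j^*s_k)=n_j$. At $s=s_k$, $\gamma=\gamma^*$, $\beta_j=\beta_j^*$ we have
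\[
E=(\pi-3)^2+|qy-p|^2<1/2 .
\]
By continuity we can shrink $I$ and the $I_j$ to non-degenerate compact intervals on whose product $E<1/2$ at $s=s_k$. This completes stage $k$. Any point common to all the nested products has the required property.

By Steps 3 and 4 and Lemma \ref{lem:core}, $H\to0$ along all solutions of (\ref{eq:core}) if and only if $\theta\notin S$. Lemma \ref{lem:collapse} gives an integer family with convergence region $\R^d\setminus S$. Lemma \ref{lem:core}(c) gives one with that boundedness region. This proves the effective statement.

{\it Step 5: arbitrary coanalytic sets.} Let $B_1,B_2,\dots$ be a computable list of the open rational boxes in $\R^{d+1}$, and let $\langle\cdot,\cdot\rangle:\N^2\to\N$ be a computable bijection. Let $I_k$ be a finite union of open rational intervals, computable from $k$, that meets the ternary Cantor set exactly in the points whose $k$-th digit is $2$. Put
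\[
\hat U_\ell=\bigcup_j B_j\times I_{\langle\ell,j\rangle},\qquad
\hat S=\Bigl\{(\theta,\lambda)\Bigm| \exists\,\alpha:\ (\theta,\alpha,\lambda)\in\bigcap_\ell\hat U_\ell\Bigr\}.
\]
Replacing the $\hat U_\ell$ by their successive intersections shows that $\hat S\subset\R^{d+1}$ is effectively analytic.

By R1, any analytic $S\subset\R^d$ has the form (\ref{eq:analytic}) with open sets $U_\ell$. Let $\lambda$ be the point of the Cantor set whose digit number $\langle\ell,j\rangle$ is $2$ exactly when $B_j\subset U_\ell$. Then $S$ is the section of $\hat S$ at $\lambda$. Apply the effective statement to the complement of $\hat S$ and fix this value of $\lambda$. The resulting families realize $\R^d\setminus S$, and their dimension and degree depend only on $d$. \eop

\pf{Corollary \ref{cor:pi11}} Let $S\subset\N$ be the set in R3. Theorem \ref{thm:char} gives an integer family $F$ with $\Conv(F)=\R\setminus S$. The map $e\mapsto F(\cdot,e)$ reduces $\N\setminus S$ to the attractivity problem in a fixed dimension and degree. That problem is in $\Pi^1_1$ by Theorem \ref{thm:char}, applied to the family whose parameters are all the coefficients. Boundedness is treated in the same way. The families constructed for the two problems have the same dimension, and we take the larger degree. \eop

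\pf{Theorem \ref{thm:converse}} {\it Sufficiency.} Fix an $\varepsilon$-chain. Every point lies in exactly one set $O_{\lambda+1}\setminus O_\lambda$. By forward invariance, the index $\lambda$ is non-increasing along a solution. Ordinals are well-ordered, so the index is eventually constant. Integrating (\ref{eq:chain}) from that time on gives $\int_0^\infty h_\varepsilon(x(t))\,dt<\infty$.

Suppose that $\limsup|x(t)|>\varepsilon+2\delta$ for some $\delta>0$. Since the integral is finite, $|x(t)|\le\varepsilon+\delta$ at arbitrarily late times. So the solution crosses the shell $\varepsilon+\delta\le|x|\le\varepsilon+2\delta$ infinitely often. The field $f$ is bounded on this shell, so each crossing adds at least a fixed positive amount to the integral. This is a contradiction. Hence $\limsup|x(t)|\le\varepsilon$ for every $\varepsilon>0$.

{\it Necessity.} Fix $\varepsilon>0$. We define a decreasing family of closed sets $X_\lambda$ with $\varphi_t^{-1}(X_\lambda)=X_\lambda$ for all $t\ge0$. Put $X_0=\R^n$, and take intersections at limit ordinals. Call $x\in X_\lambda$ {\it regular} if there are an open $U\ni x$ and $T\geq0$ such that
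\begin{equation}\label{eq:regular}
|\varphi_t(x')|\le\varepsilon\qquad\text{for all }x'\in U\cap X_\lambda,\ t\ge T .
\end{equation}
Let $X_{\lambda+1}$ be the set of points of $X_\lambda$ that are not regular. It is closed. The map $\varphi_t$ is a homeomorphism onto an open set and $\varphi_t^{-1}(X_\lambda)=X_\lambda$. So $x$ is regular if and only if $\varphi_t(x)$ is, and therefore $\varphi_t^{-1}(X_{\lambda+1})=X_{\lambda+1}$.

Since all solutions converge, $X_\lambda$ is the union over $T\in\N$ of the closed sets
\[
\{x\in X_\lambda\mid|\varphi_t(x)|\le\varepsilon\text{ for all }t\ge T\}.
\]
If $X_\lambda\ne\emptyset$, Baire's theorem shows that one of them has non-empty interior relative to $X_\lambda$. Then $X_{\lambda+1}\ne X_\lambda$. A strictly decreasing well-ordered family of closed subsets of $\R^n$ is countable, so $X_\eta=\emptyset$ for some countable $\eta$. The sets $O_\lambda=\R^n\setminus X_\lambda$ satisfy i) of Definition \ref{def:chain}.

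The open set $O_{\lambda+1}$ is covered by open subsets $U$ satisfying (\ref{eq:regular}) for some $T$; the set $O_\lambda$ is one of them, since it misses $X_\lambda$. Take a locally finite smooth partition of unity $\{\chi_j\}$ on $O_{\lambda+1}$ subordinate to this cover, with corresponding times $T_j$, and put
\[
V_\lambda(x)=\sum_j\chi_j(x)\int_0^{T_j}h_\varepsilon(\varphi_t(x))\,dt .
\]
This function is non-negative and $C^1$. On the forward invariant set $O_{\lambda+1}\setminus O_\lambda=X_\lambda\setminus X_{\lambda+1}$ it equals $\int_0^\infty h_\varepsilon(\varphi_t(x))\,dt$, by (\ref{eq:regular}). Differentiating along solutions gives (\ref{eq:chain}) with equality. \eop

\pf{Corollary \ref{cor:depth}} Suppose that the claim fails for some $\eta$. A shorter chain can be extended to length $\eta$ by repeating the set $\R^{10}$. So for every $\theta\in\Conv(F)$ and $j\in\N$ there is a $1/j$-chain of length $\eta$.

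Such a chain can be encoded by continuous functions $a_\lambda,b_\lambda\ge0$ on $\R^{10}$ with
\[
O_\lambda=\{a_\lambda>0\},\qquad V_\lambda=b_\lambda/a_{\lambda+1}\ \text{ on }O_{\lambda+1}.
\]
To do so, let $\delta_\lambda(x)$ be the minimum of $1$ and the distance from $x$ to $\R^{10}\setminus O_\lambda$. Put $a_\lambda=\delta_\lambda$ if $\lambda$ is zero or a limit. Put $a_{\lambda+1}=\delta_{\lambda+1}/(1+V_\lambda)$ and $b_\lambda=a_{\lambda+1}V_\lambda$ on $O_{\lambda+1}$, and extend both by zero.

Take as a certificate one such collection of functions for each $j$. Since $\eta$ is countable, the certificates form a Polish space. Require the sets $\{a_\lambda>0\}$ to satisfy i) of Definition \ref{def:chain}, and require
\[
V_\lambda(\varphi_t(x))-V_\lambda(x)\le-\int_0^th_{1/j}(\varphi_{t'}(x))\,dt'
\]
whenever $t\ge0$ and both $x$ and $\varphi_t(x)$ lie in $O_{\lambda+1}\setminus O_\lambda$. The flow is continuous in $(\theta,x,t)$. So these are countably many conditions of the type ($*$); for a limit $\lambda$, the implication ``$a_\lambda(x)>0\Rightarrow a_{\lambda'}(x)>0$ for some $\lambda'<\lambda$'' defines the union of a closed and an open set, which is $G_\delta$. We have obtained a Borel criterion. It is necessary by assumption. It is sufficient because the first half of the proof of Theorem \ref{thm:converse} uses only these conditions. This contradicts Corollary \ref{cor:nocriterion}. \eop

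\pf{Proposition \ref{prop:milnor}} Given $\Omega$ and $V$, the function $V$ is constant on the limit set of any point of $\Omega$. That limit set is forward invariant, so it is $\{0\}$.

Conversely, let the origin be weakly attracting. Apply Egorov's theorem to the functions $\sup_{t\ge j}|\varphi_t(x)|$, $j\in\N$. It gives a compact set $\Omega_0$ of positive measure on which $\varphi_t\to0$ uniformly. Then $\Omega=\{0\}\cup\bigcup_{t\ge0}\varphi_t(\Omega_0)$ is compact and forward invariant, and $\varphi_t\to0$ uniformly on $\Omega$. Hence
\[
V(x)=\max_{t\ge0}\,(2-e^{-t})\,|\varphi_t(x)|
\]
is continuous on $\Omega$. Let $x\ne0$ and $t>0$, and let the maximum defining $V(\varphi_t(x))$ be attained at $t'$. Then
\[
V(\varphi_t(x))=(2-e^{-t'})|\varphi_{t+t'}(x)|<(2-e^{-t-t'})|\varphi_{t+t'}(x)|\le V(x).
\]
\eop

\end{document}
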